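\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{hyp}[lem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{ntn}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Mp}{\operatorname{Mp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\wl}{\mathrm{W}}
\newcommand{\bk}{\mathbf{k}}
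\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wt}{\widetilde}

\title{A short proof of the local intertwining relation\\ for metaplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishimoto deduced the local intertwining relation for $p$-adic metaplectic groups from the one for odd special orthogonal groups.
We give a shorter proof of his theorem.
Schur's lemma reduces it to maximal parabolic subgroups, where it follows from Fourier inversion and the Godement--Jacquet functional equation.
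\end{abstract}

\tableofcontents

\section{Introduction}
The local Langlands correspondence of Arthur \cite{art} and M\oe glin--Renard \cite{mr} labels an irreducible tempered representation $\sigma$ of a $p$-adic odd special orthogonal group by an $L$-parameter $\phi$ and a character $\iota(\sigma)$ of a finite group $\pi_0(S_\phi)$.
Gan--Savin \cite{gs} used the theta correspondence to attach such labels $(\phi,\iota_\psi(\pi))$ to the genuine representations $\pi$ of the metaplectic group $\Mp_{2n}$.

When $\phi$ comes from a Levi subgroup, the local intertwining relation expresses values of these characters as eigenvalues of normalized intertwining operators.
Arthur proved it for split $\SO_{2n+1}$.
For $\Mp_{2n}$, a special case was conjectured by Gan--Li \cite[Conjecture 4.5]{gl}.
Ishimoto \cite{ish} defined the operators $R_P(w,\pi_M)$ in general and proved the following, which is stated in full as Theorem \ref{main}.

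\begin{thm}
Suppose that the odd special orthogonal groups satisfy the local intertwining relation (Hypothesis \ref{hyp}).
Let $P=MN$ be a standard parabolic subgroup of $\Mp_{2n}$, and let $\pi_M$ be an irreducible genuine tempered representation of $M$ with parameter $\phi$.
Let $w$ be an element of the relative Weyl group fixing $\phi$, with associated element $x_w\in\pi_0(S_\phi)$.
Then $R_P(w,\pi_M)$ acts on each irreducible constituent $\pi$ of $\Ind_P^{\Mp_{2n}}(\pi_M)$ by $\iota_\psi(\pi)(x_w)$.
\end{thm}

The relation for the non-quasi-split orthogonal groups was later treated in \cite{ish2}.
We keep it as a hypothesis, and prove unconditionally that the theta correspondence preserves the eigenvalues (Theorem \ref{comp}).

The proof in \cite{ish} has three parts.
It computes a Weyl group representative using Ranga Rao's cocycle.
It then takes from Gan--Ichino \cite[\S8]{gi} an equivariant map between representations induced from maximal parabolic subgroups, and refers to their arguments for unitary groups for its properties.
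Finally, by comparing mixed models of the Weil representation, it shows that this map is compatible with induction in stages, so that one map serves for all simple reflections.
Our proof differs at each point.
\begin{itemize}
\item
No compatibility of the map with induction in stages is needed.
We factor $w$ so that all its sign changes occur in one step.
The other steps take place in a general linear group and contribute the same scalar to both sides, which need not be computed (\S\ref{red}).
\item
No cocycle is computed.
The representatives for the two groups are governed by a single signed permutation matrix (Lemma \ref{reps}), and this matrix cancels.
\item
The maximal case is proved in full, in the ordinary Schr\"odinger model.
It rests on an identity between two compactly supported integrals (Lemma \ref{key}), in which neither the inducing data nor a complex parameter appears.
\end{itemize}

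Several ingredients are borrowed.
The equivariant map of \S\ref{pf}, and the plan of comparing intertwining operators through it and the Godement--Jacquet functional equation, are due to Ichino \cite{ich} and Gan--Ichino \cite{gi}.
Lemma \ref{key} isolates the mechanism of their commutation relation.
The map $\Lambda$ of \S\ref{prep} is familiar from Kudla's work on Jacquet modules \cite{kud86}.
Chen--Li \cite[\S2.3]{cl} already relate Ishimoto's representatives to Fourier transforms.
For linear groups, a reduction of the intertwining relation to maximal parabolic subgroups is used in \cite{agikms}, and the device of splitting off an operator inside a general linear group appears, for example, in \cite{lr}.
From \cite{ish} we take only the definitions, and we use no result of \cite{gi}.

\begin{ntn}
Throughout, $F$ is a finite extension of $\mathbb{Q}_p$, with $p=2$ allowed, and $\psi$ is a nontrivial additive character of $F$.
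We give $F$ the self-dual measure, and spaces with a chosen basis the product measure.
A quadratic space $(V,q)$ has the bilinear form $b(v,v')=q(v+v')-q(v)-q(v')$ and the measure self-dual for $\psi\circ b$.
The Weil index of $x\mapsto\psi(x^2)$ is $\gamma_F(\psi)$, and that of $x\mapsto\psi(cx^2)$ is $\gamma_F(c,\psi)\gamma_F(\psi)$.
For $a\in\GL_k=\GL_k(F)$ we abbreviate $|\det a|_F$ to $|a|$, and for a representation $\tau$ of $\GL_k$ we put $\tau_s=\tau\otimes|\cdot|^s$.
The space of locally constant compactly supported functions is denoted by $\cS(\cdot)$.
Parabolic induction is normalized.
For general linear groups it is written $\tau_1\times\dots\times\tau_m$; this representation is irreducible when the $\tau_i$ are irreducible and tempered.
\end{ntn}

\section{Metaplectic and orthogonal groups}
This section fixes coordinates.
Let $\bk=(k_1,\dots,k_m)$ be a sequence of positive integers with sum $k\le n$, and let $n_0=n-k$.
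It divides $\{1,\dots,k\}$ into $m$ consecutive \emph{blocks}.

\subsection{Metaplectic group}
Let $W$ have the symplectic basis $y_i,y_i^*$ $(1\le i\le n)$, with $\langle y_i,y_j^*\rangle=\delta_{ij}$.
Let $G=\Mp(W)$ be the set $\Sp(W)\times\{\pm1\}$ with Ranga Rao's group law \cite{rao}.
Two elements of $G$ commute whenever their images in $\Sp(W)$ do \cite[Chapter 2]{mvw}.
For $a\in\GL_n$ and symmetric $c\in\Mat_n(F)$, put
\[
\mm(a)=\left(\begin{pmatrix}a&\\&{}^ta^{-1}\end{pmatrix},1\right),\qquad
\nn(c)=\left(\begin{pmatrix}1&c\\&1\end{pmatrix},1\right).
\]
Let $\ww=(g,1)$, where $gy_n=-y_n^*$, $gy_n^*=y_n$, and $g$ fixes the other basis vectors.
Together with $(1,-1)$, these elements generate $G$.
The preimage of $\GL_n$ has a genuine character $\chi_\psi$ whose value at $\mm(a)$ is $\chi_\psi(a)=\gamma_F(\det a,\psi)^{-1}$.
On $\SL_n$ the map $\mm$ is a homomorphism and $\chi_\psi$ is trivial.

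We embed $\GL_k$ in the upper left corner of $\GL_n$.
Let $G_0\subset G$ be the metaplectic group of the span of the $y_j,y_j^*$ with $j>k$.
Let $P=MN$ be the standard parabolic subgroup whose Levi factor covers $\GL_{k_1}\times\dots\times\GL_{k_m}\times\Sp_{2n_0}$.
When $m=1$, we write $\tau\rtimes\pi_0$ for $\Ind_P^G(\chi_\psi\tau\otimes\pi_0)$, and the modulus character is $\delta_P(a)=|a|^{2n-k+1}$.

\subsection{Orthogonal group}
Let $V$ be a quadratic space of dimension $2n+1$ and discriminant $1$.
It is either the split space $V^+$ or the non-split space $V^-$, and we put $\epsilon(V^\pm)=\pm1$.
Assume that
\[
V=X\oplus V_0\oplus X^*,
\]
where $X$ and $X^*$ are totally isotropic with dual bases $\bx=(x_1,\dots,x_k)$ and $\bx^*=(x_1^*,\dots,x_k^*)$, and $V_0$ is orthogonal to both.
Put $H=\SO(V)$ and $H_0=\SO(V_0)$.
For $a\in\GL_k$, let $\bl(a)\in H$ act by $a$ on $X$, by ${}^ta^{-1}$ on $X^*$, and trivially on $V_0$.
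If $V=V^+$, we complete the basis by hyperbolic pairs $x_j,x_j^*$ $(k<j\le n)$ and a vector $x_0$ orthogonal to them with $q(x_0)=1$.
Then $\bl$ extends to $\GL_n$.

Let $Q=LU$ be the standard parabolic subgroup with $L=\GL_{k_1}\times\dots\times\GL_{k_m}\times H_0$.
When $m=1$, we write $\tau\rtimes\sigma_0$ for $\Ind_Q^H(\tau\otimes\sigma_0)$, and $\delta_Q(a)=|a|^{2n-k}$.

\subsection{Weil representation}
Regard $v\in V^n$ as a row $(v_1,\dots,v_n)$, and put $q_{ii}(v)=q(v_i)$ and $q_{ij}(v)=b(v_i,v_j)$ for $i<j$.
For $\varphi\in\cS(V^n)$, let $\varrho(a)\varphi(v)=\varphi(va)$, and let $\cF_i\varphi$ be the Fourier transform in $v_i$ with kernel $\psi\circ b$.
The Weil representation $\omega$ of $G\times H$ is the genuine representation on $\cS(V^n)$ given by
\begin{equation}\label{weil}
\begin{aligned}
\omega(h)\varphi(v)&=\varphi(h^{-1}v),&
\omega(\mm(a))&=\chi_\psi(a)|a|^{n+1/2}\varrho(a),\\
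\omega(\nn(c))\varphi(v)&=\psi\Big(\sum_{i\le j}c_{ij}q_{ij}(v)\Big)\varphi(v),\qquad&
\omega(\ww)&=\gamma_V\cF_n,
\end{aligned}
\end{equation}
where $\gamma_V=\epsilon(V)\gamma_F(\psi)$ is the Weil index of $\psi\circ q$; see \cite{rao,kud94}.
We write $\omega_0$ for the Weil representation of $G_0\times H_0$ on $\cS(V_0^{n_0})$.
Note that $\gamma_{V_0}=\gamma_V$.

\section{Local Langlands correspondence and the main theorem}
Here we recall the results on which the statement of the theorem depends.

\subsection{Local Shimura correspondence}
The following is \cite[Theorems 1.1 and 1.3]{gs}, valid for all $p$ by \cite{gt}, combined with the multiplicity one results of \cite{art,mr,han}.
In (1) we have used that irreducible representations of $\SO(V)$ are self-dual \cite[Chapter 4, II.1]{mvw}.

\begin{thm}\label{gs}
\begin{enumerate}[(1)]
\item
For each irreducible representation $\sigma$ of $H$, exactly one irreducible genuine representation $\pi=\Theta(\sigma)$ of $G$ receives a nonzero $H$-invariant $G$-equivariant map $\omega\otimes\sigma\to\pi$.
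The map $\Theta$ is a bijection from $\Irr(\SO(V^+))\sqcup\Irr(\SO(V^-))$ onto the set of irreducible genuine representations of $G$.
Moreover, $\sigma$ is tempered if and only if $\Theta(\sigma)$ is.
\item
If $\tau$ and $\sigma_0$ are irreducible and tempered, then $\tau\rtimes\sigma_0$ and $\tau\rtimes\Theta(\sigma_0)$ are semisimple and multiplicity free, and $\Theta$ is a bijection between their irreducible constituents.
\end{enumerate}
\end{thm}

It suffices to know (2) for square-integrable $\sigma_0$; see Remark \ref{temp}.
By definition, $\Theta(\sigma)$ has the same $L$-parameter as $\sigma$, and
\begin{equation}\label{llc}
\iota_\psi(\Theta(\sigma))=\iota(\sigma).
\end{equation}

\subsection{The main theorem}
Let $\tau_i$ be an irreducible tempered representation of $\GL_{k_i}$ with parameter $\phi_i$, and $\pi_0$ an irreducible genuine tempered representation of $G_0$ with parameter $\phi_0$.
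Write $\pi_0=\Theta(\sigma_0)$; this determines $V_0$, and hence $V$.
Put
\[
\pi_M=\chi_\psi(\tau_1\otimes\dots\otimes\tau_m)\otimes\pi_0,\qquad
\sigma_L=\tau_1\otimes\dots\otimes\tau_m\otimes\sigma_0,\qquad
\phi=\phi_0\oplus\bigoplus_{i=1}^m(\phi_i\oplus\phi_i^\vee).
\]
Let $S_\phi$ be the centralizer of $\phi$ in $\Sp_{2n}(\C)$.
The relative Weyl groups of $M$ and $L$ coincide.
Let $\wl_\phi$ be the stabilizer in this group of the class of $\tau_1\otimes\dots\otimes\tau_m$.
Each $w\in\wl_\phi$ determines an element $x_w\in\pi_0(S_\phi)$ \cite[\S3.2, \S4]{ish}.
It is defined in the dual group, so it is the same for $G$ and $H$.
The self-intertwining operators $R_P(w,\pi_M)$ and $R_Q(w,\sigma_L)$ are recalled in \S\ref{io}.

\begin{hyp}\label{hyp}
For $w\in\wl_\phi$, the operator $R_Q(w,\sigma_L)$ acts on each irreducible $\sigma\subset\Ind_Q^H(\sigma_L)$ by $\iota(\sigma)(x_w)$.
\end{hyp}

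\begin{thm}[{\cite[Theorem 4.2]{ish}}]\label{main}
Under Hypothesis \ref{hyp}, for $w\in\wl_\phi$ the operator $R_P(w,\pi_M)$ acts on each irreducible $\pi\subset\Ind_P^G(\pi_M)$ by $\iota_\psi(\pi)(x_w)$.
\end{thm}

By Theorem \ref{gs}\,(2), applied to $\tau=\tau_1\times\dots\times\tau_m$, every such $\pi$ is $\Theta(\sigma)$ for some $\sigma\subset\Ind_Q^H(\sigma_L)$, and the two operators act on $\pi$ and $\sigma$ by scalars.
In view of \eqref{llc}, Theorem \ref{main} follows from the next statement, which needs no hypothesis.

\begin{thm}\label{comp}
For $w\in\wl_\phi$ and irreducible $\sigma\subset\Ind_Q^H(\sigma_L)$, the scalars $R_P(w,\pi_M)|_{\Theta(\sigma)}$ and $R_Q(w,\sigma_L)|_\sigma$ are equal.
\end{thm}

\section{Intertwining operators}
We now describe the operators of \cite[\S7]{ish} in our coordinates, and reduce Theorem \ref{comp} to the case $m=1$.

The Weyl group consists of the signed permutations of $e_1,\dots,e_n$.
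Its simple reflections are $w_i:e_i\leftrightarrow e_{i+1}$ $(i<n)$ and $w_n:e_n\mapsto-e_n$.
Let $\wl_\bk$ be the set of $w$ sending the simple roots of $M$ to simple roots.
Such a $w$ fixes $e_j$ for $j>k$ and rearranges the blocks.
Each block either keeps its sign and order, or is \emph{flipped}, meaning that both are reversed.
The relative Weyl group consists of those $w\in\wl_\bk$ that normalize $M$.
For $w\in\wl_\bk$, let $D\subset\{1,\dots,m\}$ index the flipped blocks, let $I\subset\{1,\dots,k\}$ be their union, and put $d=\#I$.

\subsection{Representatives of a Weyl group element}
For $i<n$, let $a_i\in\SL_n$ send $e_i\mapsto-e_{i+1}$ and $e_{i+1}\mapsto e_i$, and fix the other $e_j$.
For the standard pinnings, the Langlands--Shelstad representatives of $w_i$ in $G$ and $\SO(V^+)$ are $\mm(a_i)$ and $\bl(a_i)$.
Those of $w_n$ are $\ww$ and the map $(x_n,x_0,x_n^*)\mapsto(-x_n^*,-x_0,-x_n)$.
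The representatives $\wt w_P$ and $\wt w_Q$ of $w$ are the products of these along a reduced word.

Let $\jmath_i\in\Sp(W)$ send $(y_i,y_i^*)$ to $(y_i^*,-y_i)$, and let $\jmath_i'\in\mathrm{O}(V)$ exchange $x_i$ and $x_i^*$.
Both act trivially on the orthogonal complements of these planes.

\begin{lem}\label{reps}
For $w\in\wl_\bk$ there is a signed permutation matrix $a=\diag(A,(-1)^d1_{n_0})$ with the following properties.
The image of $\wt w_P$ in $\Sp(W)$ is $\diag(a,a)\prod_{i\in I}\jmath_i$, and
\[
\omega(\wt w_P)=\gamma_V^d\,\varrho(a)\prod_{i\in I}\cF_i^{-1},\qquad
\wt w_Q=\bl(A)\cdot(-1_{V_0})^d\cdot\prod_{i\in I}\jmath_i'.
\]
\end{lem}

For $V^-$, the element $\wt w_Q$ is defined by transport along the standard pure inner twist, which is the identity on $X\oplus X^*$.
It is therefore given by the same formula, and in the proof we only consider $\wt w_Q\in\SO(V^+)$.

\begin{proof}
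For a signed permutation matrix $a$, let $([a],J_i,z)$ stand for any one of the triples
\[
(\diag(a,a),\ \jmath_i,\ 1),\qquad
(\varrho(a),\ \cF_i^{-1},\ \gamma_V),\qquad
(\bl(a),\ \jmath_i',\ \text{the reflection in }x_0).
\]
In each case the $J_i$ commute with each other, $z$ commutes with all $[a]$ and $J_i$, and $[a]J_i[a]^{-1}=J_j$ when $ae_i=\pm e_j$.
Also $w_i$ is represented by $[a_i]$ for $i<n$, and $w_n$ by $z[a_n]J_n$, where $a_n=\diag(1,\dots,1,-1)$.

Take a reduced word $w=w_{i_l}\cdots w_{i_1}$ and move all the $J$'s to the right.
As the letters are applied in turn, each root inverted by $w$ changes sign once, and no other root changes sign.
Applying this to the roots $2e_i$, we see that $J_i$ occurs once for each $i\in I$ and not otherwise.
So the product is $z^d[a]\prod_{i\in I}J_i$, with $a=a_{i_l}\cdots a_{i_1}$ in all three cases.

It remains to find $ae_j$ for $j>k$.
The positive roots involving $e_j$ that $w$ inverts are the $e_i\pm e_j$ with $i\in I$.
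Hence exactly $2d$ letters, none of them $w_n$, move the current image of $e_j$.
Since $we_j=e_j$, its index is raised $d$ times and lowered $d$ times.
The matrices $a_i$ introduce a sign exactly when the index is raised, so $ae_j=(-1)^de_j$.
\end{proof}

It follows that $\wt w_P$ centralizes $G_0$, that $\wt w_Q$ centralizes $H_0$, and that the two conjugate $\prod\GL_{k_i}$ in the same way.
Conjugation by $\wt w_P$ also preserves $\chi_\psi$ on the preimage of this group.
Indeed, for $a'\in\prod\GL_{k_i}$, conjugation by $\omega(\wt w_P)$ takes $|a'|^{n+1/2}\varrho(a')$ to an operator of the same form, and $\chi_\psi$ is the remaining scalar in \eqref{weil}.

\subsection{Haar measures}\label{meas}
Let $N_w\subset G$ and $U_w\subset H$ be the unipotent groups attached to the roots $\alpha>0$ with $w^{-1}\alpha<0$.
The group $N_w$ is a product of root subgroups, each identified with $F$ by a matrix entry.
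The group $U_w$ is a product of such subgroups for roots $e_i\pm e_j$ with $i<j\le k$, and of $d$ copies of $V_0$.
In each copy, $\zeta\in V_0$ is an Eichler transformation
\[
x_i^*\mapsto x_i^*+\zeta-q(\zeta)x_i,\qquad z\mapsto z-b(z,\zeta)x_i\quad(z\in V_0).
\]
Both $N_w$ and $U_w$ receive $|2|^{-d/2}$ times the product measure.
These are the measures of \cite[\S7.2, \S8.5]{ish}, where the factor $|2|^{-k/2}$ on the full unipotent radical is counted as $|2|^{-1/2}$ for each $i\le k$.

\subsection{Normalized operators}\label{io}
For $\bs\in\C^m$, twisting $\tau_i$ by $|\cdot|^{s_i}$ gives $\pi_{M,\bs}$, $\sigma_{L,\bs}$ and $\phi_\bs$.
For $w\in\wl_\bk$, define operators on $\Ind_P^G(\pi_{M,\bs})$ and $\Ind_Q^H(\sigma_{L,\bs})$ by
\[
\cM_P(w,\bs)f(g)=\int_{N_w}f(\wt w_P^{-1}\nu g)\,d\nu,\qquad
\cM_Q(w,\bs)f(h)=\int_{U_w}f(\wt w_Q^{-1}uh)\,du.
\]
Their targets are induced from the conjugates $w\pi_{M,\bs}$ and $w\sigma_{L,\bs}$.
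Let $\rho_w$ be the adjoint representation of the dual Levi subgroup on the sum of the root spaces of $\Sp_{2n}(\C)$ for the positive roots inverted by $w$.
Put $r(w,\bs)=\gamma(0,\rho_w\circ\phi_\bs,\psi)^{-1}$, and
\begin{equation}\label{norm}
\begin{aligned}
\cR_P(w,\bs)&=\gamma_F(\psi)^d\prod_{i\in D}\frac{|2|^{2s_i}}{\gamma(s_i+\frac12,\tau_i,\psi)}\cdot r(w,\bs)^{-1}\cM_P(w,\bs),\\
\cR_Q(w,\bs)&=\epsilon(V)^d\,r(w,\bs)^{-1}\cM_Q(w,\bs).
\end{aligned}
\end{equation}
We use two standard facts.
\begin{enumerate}[(F1)]
\item
The integrals converge absolutely when $\re\bs$ is sufficiently positive on the inverted coroots, and continue meromorphically.
The operators are multiplicative in $w$ whenever lengths add (\cite[\S IV]{wal}, and \cite[\S2.4]{li} for covering groups).
The scalars in \eqref{norm} are products over inverted roots and flipped blocks, so $\cR_P$ and $\cR_Q$ are multiplicative in the same sense.
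\item
For tempered data on the linear groups $H$ and $\GL_k$, the normalized operators are holomorphic and invertible at $\bs=0$ (\cite{sha}, \cite[Proposition 2.3.1]{art}, \cite[\S4]{ish2}).
\end{enumerate}
The holomorphy of $\cR_P(w,\bs)$ at $\bs=0$ will be proved along with Theorem \ref{comp}.
For $w\in\wl_\phi$, let
\[
\cA_w:w(\tau_1\otimes\dots\otimes\tau_m)\longrightarrow\tau_1\otimes\dots\otimes\tau_m
\]
be the isomorphism preserving a Whittaker functional.
Then
\[
R_P(w,\pi_M)=\Ind(\cA_w\otimes1)\circ\cR_P(w,0),\qquad
R_Q(w,\sigma_L)=\Ind(\cA_w\otimes1)\circ\cR_Q(w,0).
\]
All we need about $\cA_w$ is that it is the same in the two formulas.

\subsection{Reduction}\label{red}
The case of a maximal parabolic subgroup is the following proposition, proved in \S\ref{pf}.

\begin{prop}\label{max}
Let $m=1$ and $\tau=\tau_1$, and let $w$ flip the single block.
\begin{enumerate}[(a)]
\item
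The operator $\cR_P(w,s)$ is holomorphic at $s=0$.
\item
Suppose that $\cA:w\tau\to\tau$ is an isomorphism, and let $\sigma\subset\tau\rtimes\sigma_0$ be irreducible.
Then $(\cA\rtimes1)\cR_P(w,0)$ acts on $\Theta(\sigma)$ by the same scalar as $(\cA\rtimes1)\cR_Q(w,0)$ acts on $\sigma$.
\end{enumerate}
\end{prop}

\begin{prop}\label{reduction}
Proposition \ref{max} implies that $\cR_P(w,\bs)$ is holomorphic at $\bs=0$ for all $w\in\wl_\bk$, and that Theorem \ref{comp} holds.
\end{prop}

\begin{proof}
Put $\tau=\tau_1\times\dots\times\tau_m$.
We identify the induced representations with $\tau\rtimes\pi_0$ and $\tau\rtimes\sigma_0$, and let $\bullet$ stand for $P$ or $Q$.
For two kinds of $w$, the operator is read off from its defining integral.
\begin{enumerate}[(i)]
\item
Suppose that $D=\emptyset$.
Then $\wt w_P=\mm(A)$ and $\wt w_Q=\bl(A)$ with $A\in\SL_k$, and the integration takes place in $\GL_k$.
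So $\cR_\bullet(w,\bs)$ is induced from a normalized intertwining operator of $\GL_k$ that does not depend on $\bullet$.
\item
Suppose that $w$ fixes the first $j<m$ blocks and sends $e_{k-d+i}$ to $-e_{k+1-i}$ for $1\le i\le d=k_{j+1}+\dots+k_m$.
Put $\tau'=\tau_1\times\dots\times\tau_j$ and $\tau''=\tau_{j+1}\times\dots\times\tau_m$.
The representatives, unipotent groups and measures are those of Proposition \ref{max} for $\tau''$ and the groups of rank $n_0+d$.
Hence, for $s_{j+1}=\dots=s_m=s$, the operator $\cR_\bullet(w,\bs)$ is induced from the operator of that proposition, up to a power of $|2|^s$.
Here $w\tau''$ is identified with the representation induced from $w(\tau_{j+1}\otimes\dots\otimes\tau_m)$ by composing functions on $\GL_d$ with conjugation by $\wt w_\bullet^{-1}$.
By the remarks after Lemma \ref{reps}, this identification does not depend on $\bullet$.
\end{enumerate}
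Every $w\in\wl_\bk$ is a length-additive product of exchanges of adjacent blocks and flips of the last block.
The holomorphy therefore follows from (F1), (F2) and Proposition \ref{max}\,(a).

Now let $w\in\wl_\phi$.
If $D=\emptyset$, both self-intertwining operators are the same scalar, by (i) and Schur's lemma for $\tau$.
Otherwise, let $p'\in\mathfrak S_k$ move the blocks in $D$ to the end, keeping the order within $D$ and within its complement.
Let $w_0$ be the element of type (ii) that flips them there.
Then
\[
w=p\,w_0\,p'\qquad\text{with }p\in\mathfrak S_k.
\]
The lengths add, because no positive root changes sign twice.
Indeed, a positive root inverted by $p'$ is $e_i-e_j$ with $i\in I$, $j\notin I$ and $j\le k$, and $w_0p'$ sends it to some $-e_{i'}-e_{j'}$ with $i',j'\le k$.
A positive root inverted by $w_0$ is sent to a root of that form, or to $-e_{i'}\pm e_l$ with $i'\le k<l$.
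All these roots remain negative under $\mathfrak S_k$.

Let $\tau'$ and $\tau''$ be the products of the $\tau_i$ over $i\notin D$ and $i\in D$.
Flipping a block replaces $\tau_i$ by its contragredient.
Since $w\in\wl_\phi$, the multisets $\{\tau_i\}_{i\in D}$ and $\{\tau_i^\vee\}_{i\in D}$ coincide.
Thus $\tau''$ is self-dual, and we may choose an isomorphism $\cA:w_0\tau''\to\tau''$.
Let $R_P''$ and $R_Q''$ be the resulting endomorphisms of $\tau''\rtimes\pi_0$ and $\tau''\rtimes\sigma_0$ in Proposition \ref{max}\,(b).
By (F1), (i) and (ii), the self-intertwining operators of $w$ are
\[
R_\bullet=(B\rtimes1)\circ(1_{\tau'}\rtimes R_\bullet'')\circ(B'\rtimes1),
\]
where $B':\tau\to\tau'\times\tau''$ and $B:\tau'\times\tau''\to\tau$ are $\GL_k$-isomorphisms independent of $\bullet$.
Explicitly, $B'$ is the operator of $p'$, and $B$ is composed of $\cA^{-1}$, the operator of $p$, and $\cA_w$.
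By Schur's lemma $B'B$ is a scalar $\mu$.
So $R_\bullet$ is conjugate to $\mu\,(1_{\tau'}\rtimes R_\bullet'')$, with the same $\mu$ for both groups.

Finally, an irreducible $\sigma\subset\tau\rtimes\sigma_0$ occurs in $\tau'\rtimes\sigma''$ for some irreducible $\sigma''\subset\tau''\rtimes\sigma_0$.
By Theorem \ref{gs}\,(2), $\Theta(\sigma'')$ occurs in $\tau''\rtimes\pi_0$, and $\Theta(\sigma)$ occurs in $\tau'\rtimes\Theta(\sigma'')$.
Multiplicity one and Proposition \ref{max}\,(b) give
\[
R_P|_{\Theta(\sigma)}=\mu\,R_P''|_{\Theta(\sigma'')}=\mu\,R_Q''|_{\sigma''}=R_Q|_\sigma.\qedhere
\]
\end{proof}

\section{Preparations for the proof of Proposition \ref{max}}\label{prep}
From now on $m=1$ and $w$ is the flip, so that $d=k$, $N_w=N$ and $U_w=U$.
This section concerns the Weil representation alone.

Write $v=(v',v'')\in V^k\times V^{n_0}$.
The elements of $N$ are $\nu=\nn(c)\,\mm\!\left(\begin{smallmatrix}1&\beta\\&1\end{smallmatrix}\right)$, where $\beta\in\Mat_{k,n_0}(F)$ and $c_{ij}=0$ for $i,j>k$.
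Their measure is $d\nu=|2|^{-k/2}dc\,d\beta$, where $dc$ is taken in the entries $c_{ij}$ with $i\le j$.
By \eqref{weil},
\begin{equation}\label{Nact}
\omega(\nu)\varphi(v)=\psi\Big(\sum_{i\le k,\ i\le j}c_{ij}q_{ij}(v)\Big)\varphi(v',v''+v'\beta).
\end{equation}

\subsection{Two maps to the smaller Weil representation}
Define a surjection $\Lambda:\cS(V^n)\to\cS(\Mat_k(F))\otimes\cS(V_0^{n_0})$ by
\[
\Lambda\varphi(t)(z)=\int_{X^{n_0}}\varphi(\bx t,\,z+\xi)\,d\xi\qquad(t\in\Mat_k(F),\ z\in V_0^{n_0}).
\]

\begin{lem}\label{Lam}
The map $\Lambda$ is $N\times U$-invariant and $G_0\times H_0$-equivariant.
For $a,a'\in\GL_k$,
\[
\Lambda\big(\omega(\mm(a),\bl(a'))\varphi\big)(t)=\chi_\psi(a)|a|^{n+1/2}|a'|^{n_0}\,\Lambda\varphi(a'^{-1}ta).
\]
\end{lem}

\begin{proof}
At $v=(\bx t,z+\xi)$ the $q_{ij}$ with $i\le k$ vanish, and the others depend only on $z$.
So $N$ and $U$ merely translate $\xi$, and $\Lambda$ commutes with the $\nn(c)\in G_0$.
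The assertions for $H_0$, $\GL_k$ and $\GL_{n_0}$ follow from \eqref{weil} by a linear change of $\xi$.
For $\ww\in G_0$, Fourier inversion along $X$ gives, for $\varphi\in\cS(V)$ and $z\in V_0$,
\[
\int_X\cF\varphi(z+\xi)\,d\xi=\int_{V_0}\psi(b(z,z'))\int_X\varphi(z'+\xi)\,d\xi\,dz'.
\]
Since $\gamma_V=\gamma_{V_0}$, this is the required equivariance.
\end{proof}

We define $\lambda,\hat\lambda:\omega\to\omega_0$ by
\[
\lambda(\varphi)=\Lambda\varphi(1),\qquad
\hat\lambda(\varphi)=\int_{\Mat_k(F)}\Lambda\varphi(t)\,\psi(-\tr t)\,dt.
\]

\subsection{Exchanging the unipotent radicals}
\begin{lem}\label{key}
For $\varphi\in\cS(V^n)$, both integrands below have compact support, and
\[
\int_N\hat\lambda\big(\omega(\wt w_P^{-1}\nu)\varphi\big)\,d\nu
=\gamma_V^{-k}\int_U\lambda\big(\omega(\wt w_Qu)\varphi\big)\,du.
\]
\end{lem}

\begin{proof}
Take $a$ from Lemma \ref{reps}, and put $\varphi'=\varrho(a^{-1})\varphi$ and $\cF=\cF_1\cdots\cF_k$.
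We evaluate both sides at $z=(z_{k+1},\dots,z_n)\in V_0^{n_0}$.
By Lemma \ref{reps},
\[
\wt w_Q^{-1}(\bx,\,z+\xi)=(\bx^*,\,z+\bx^*\beta)\,a^{-1},
\]
where $\xi\mapsto\beta\in\Mat_{k,n_0}(F)$ is a signed permutation of coordinates.
After replacing $u$ by $u^{-1}$, the right side becomes
\begin{equation}\label{rhs}
\gamma_V^{-k}\int_U\int\varphi'(u\bx^*,\,uz+u\bx^*\beta)\,d\beta\,du.
\end{equation}

On the left side we have $\omega(\wt w_P^{-1})=\gamma_V^{-k}\cF\varrho(a^{-1})$.
Conjugation by $\mm(a)$ preserves $N$ and its measure, so the left side is $\gamma_V^{-k}\int_N\hat\lambda(\cF\omega(\nu)\varphi')(z)\,d\nu$.
Let $E\subset V^n$ be the affine space of all $v$ with
\[
v_j=x_j^*+\zeta_j+\sum_{i\le k}\xi_{ij}x_i\quad(j\le k),\qquad
v_j=z_j+\sum_{i\le k}\xi_{ij}x_i\quad(j>k),
\]
where $\zeta_j\in V_0$ and $\xi_{ij}\in F$, with the product measure.
Fourier inversion in $t$ imposes $b(x_i,v_j)=\delta_{ij}$ for $i,j\le k$.
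Thus $\hat\lambda(\cF\varphi'')(z)=\int_E\varphi''(v)\,dv$ for every $\varphi''\in\cS(V^n)$.
By \eqref{Nact}, the left side is
\begin{equation}\label{lhs}
\gamma_V^{-k}|2|^{-k/2}\iint\int_E\psi\Big(\sum_{i\le k,\ i\le j}c_{ij}q_{ij}(v)\Big)\varphi'(v',v''+v'\beta)\,dv\,dc\,d\beta.
\end{equation}
On $E$, for $i\le k$,
\[
q_{ii}=\xi_{ii}+q(\zeta_i),\qquad
q_{ij}=\xi_{ij}+\xi_{ji}+b(\zeta_i,\zeta_j)\quad(i<j\le k),\qquad
q_{ij}=\xi_{ij}+b(\zeta_i,z_j)\quad(j>k).
\]
We may therefore use these $q_{ij}$ as coordinates in place of the $\xi_{ij}$ with $i\le j$, without changing the measure.
The $X^*$-component of $v''+v'\beta$ is $\bx^*\beta$.
Hence $\varphi'(v',v''+v'\beta)$ is locally constant and compactly supported in all the variables, including $\beta$ and $z$.

By Fourier inversion, the integral over $c$ in \eqref{lhs} restricts $v$ to the locus $E_0$ where these $q_{ij}$ vanish, with measure $\prod_jd\zeta_j\prod_{j<i\le k}d\xi_{ij}$.
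The map $u\mapsto(u\bx^*,uz)$ is a homeomorphism $U\to E_0$.
Indeed, $u$ is determined by $u\bx^*$, which can be any totally isotropic tuple in $\bx^*+(V_0\oplus X)^k$, and $uz_j$ is the unique vector of $z_j+X$ orthogonal to that tuple.
The coordinates $\zeta_j,\xi_{ij}$ differ from those of \S\ref{meas} only by signs and by adding functions of the $\zeta_j$ to the $\xi_{ij}$.
So $du$ corresponds to $|2|^{-k/2}$ times the measure on $E_0$, and \eqref{lhs} equals \eqref{rhs}.
The two integrands arose from a locally constant compactly supported function by partial Fourier transform, restriction and integration, so they have compact support.
\end{proof}

\section{Proof of Proposition \ref{max}}\label{pf}
We use $\lambda$ and $\hat\lambda$ as kernels of integral operators from $\tau_s\rtimes\sigma_0$ to $\tau_s\rtimes\pi_0$.
The only analytic input is the theorem of Godement--Jacquet \cite{gj,jac}, in the following form.
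Let $\Phi\in\cS(\Mat_k(F))$, and put $\Phi^\flat(a)=\int\Phi(t)\psi(-\tr at)\,dt$.
Then
\begin{equation}\label{GJ}
\int_{\GL_k}\Phi(a)\tau(a)^{-1}|a|^{-s+k/2}\,d^\times a
=\gamma(s+\tfrac12,\tau,\psi)\int_{\GL_k}\Phi^\flat(a)\tau(a)|a|^{s+k/2}\,d^\times a.
\end{equation}
The left integral converges absolutely for $\re s\ll0$ and the right one for $\re s\gg0$, and the equality holds between their meromorphic continuations.
The left side divided by $L(\frac12-s,\tau^\vee)$ is entire.
As $\tau$ is tempered, the left side is holomorphic at $s=0$.

\subsection{The equivariant maps}
Since $\pi_0=\Theta(\sigma_0)$, there is a nonzero $G_0\times H_0$-equivariant map $\vartheta:\omega_0\to\Hom_\C(\sigma_0,\pi_0)$.
Its values have finite rank, because $\sigma_0$ is admissible.
Put
\[
\cK_\varphi(g,h)=\vartheta\big(\lambda(\omega(g,h)\varphi)\big),\qquad
\hat\cK_\varphi(g,h)=\vartheta\big(\hat\lambda(\omega(g,h)\varphi)\big).
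\]
By Lemma \ref{Lam}, both kernels satisfy
\begin{equation}\label{law}
\cK(\nu\,\mm(a)g_0g,\ u\,\bl(a)h_0h)
=\chi_\psi(a)\,\delta_P(a)^{1/2}\delta_Q(a)^{1/2}\,\pi_0(g_0)\,\cK(g,h)\,\sigma_0(h_0)^{-1}.
\end{equation}
We let them act on $\tau\otimes\sigma_0$ through the second factor.
For $f\in\tau_s\rtimes\sigma_0$, set
\[
\cT_{\tau,s}(\varphi,f)(g)=\int_{UH_0\backslash H}\cK_\varphi(g,h)f(h)\,dh,
\]
and define $\hat\cT_{\tau,s}$ likewise with $\hat\cK_\varphi$.
The substitution $h\mapsto\bl(a)h$ multiplies the measure by $\delta_Q(a)^{-1}$.
So \eqref{law} shows that, where they converge, both are $H$-invariant $G$-equivariant maps
\[
\omega\otimes(\tau_s\rtimes\sigma_0)\longrightarrow\tau_s\rtimes\pi_0.
\]
Fix a maximal compact subgroup $K$ with $H=QK$.
When $s$ varies, we keep $f|_K$ fixed.

\begin{lem}\label{T}
\begin{enumerate}[(1)]
\item
The integral $\cT_{\tau,s}$ converges absolutely for $\re s\ll0$, and $\hat\cT_{\tau,s}$ for $\re s\gg0$.
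They continue meromorphically and satisfy $\cT_{\tau,s}=\gamma(s+\frac12,\tau,\psi)\hat\cT_{\tau,s}$.
The family $\cT_{\tau,s}$ is holomorphic at $s=0$.
\item
For every nonzero $f\in\tau\rtimes\sigma_0$ there is a $\varphi$ with $\cT_{\tau,0}(\varphi,f)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\Phi_\kappa=\vartheta\circ\Lambda(\omega(g,\kappa)\varphi)$ for $\kappa\in K$.
By Lemma \ref{Lam},
\[
\cK_\varphi(g,\bl(a)\kappa)=|a|^{n_0}\Phi_\kappa(a^{-1}),\qquad
\hat\cK_\varphi(g,\bl(a)\kappa)=|a|^{n_0+k}\Phi_\kappa^\flat(a).
\]
Since $dh=\delta_Q(a)^{-1}d^\times a\,d\kappa$ and $\delta_Q(a)^{1/2}=|a|^{n_0+k/2}$, we obtain
\begin{equation}\label{zeta}
\begin{aligned}
\cT_{\tau,s}(\varphi,f)(g)&=\int_K\int_{\GL_k}\Phi_\kappa(a)\tau(a)^{-1}f(\kappa)\,|a|^{-s+k/2}\,d^\times a\,d\kappa,\\
\hat\cT_{\tau,s}(\varphi,f)(g)&=\int_K\int_{\GL_k}\Phi_\kappa^\flat(a)\tau(a)f(\kappa)\,|a|^{s+k/2}\,d^\times a\,d\kappa.
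\end{aligned}
\end{equation}
The integral over $K$ is a finite sum, and each $\Phi_\kappa$ takes values in a finite-dimensional space.
So (1) follows from \eqref{GJ}.

(2) After a translation we may assume that $f(1)\ne0$.
The common kernel of the operators in $\vartheta(\omega_0)$ is a proper subrepresentation of $\sigma_0$, hence zero.
As $\lambda$ is surjective, some $\varphi$ has $\cK_\varphi(1,1)f(1)\neq0$.
Let $K'\subset K$ be an open subgroup fixing $\varphi$ and $f$.

By Witt's theorem, $h\mapsto h^{-1}\bx$ is a homeomorphism from $UH_0\backslash H$ onto the locally closed set of linearly independent, totally isotropic tuples in $V^k$.
So $\bx$ has a compact open neighbourhood $\Omega\subset V^k$ such that $h^{-1}\bx\in\Omega$ implies $h\in UH_0K'$.
Multiplying $\varphi$ by $1_\Omega(v')$ multiplies $\cK_\varphi(1,h)$ by $1_\Omega(h^{-1}\bx)$.
After this change, $\cT_{\tau,s}(\varphi,f)(1)$ is a positive multiple of $\cK_\varphi(1,1)f(1)$, independent of $s$.
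\end{proof}

\begin{rem}\label{temp}
Lemma \ref{T} does not use Theorem \ref{gs}\,(2), and it shows that $\Theta$ sends constituents of $\tau\rtimes\sigma_0$ to constituents of the unitary representation $\tau\rtimes\Theta(\sigma_0)$.
This reduces Theorem \ref{gs}\,(2) to the square-integrable case.
Embed $\sigma_0$ in $\tau_*\rtimes\sigma_*$ with $\tau_*$ tempered and $\sigma_*$ square-integrable.
Then $(\tau\times\tau_*)\rtimes\sigma_*$ and $(\tau\times\tau_*)\rtimes\Theta(\sigma_*)$ are the multiplicity-free sums of the $\tau\rtimes\sigma_0'$ and of the $\tau\rtimes\Theta(\sigma_0')$, over irreducible $\sigma_0'\subset\tau_*\rtimes\sigma_*$.
The bijection between their constituents respects these summands, so it is a bijection on each.
\end{rem}

\subsection{Commutation with the intertwining operators}
\begin{lem}\label{comm}
As meromorphic functions of $s$,
\[
\cR_P(w,s)\,\cT_{\tau,s}(\varphi,f)=|2|^{2s}\,\cT_{w\tau,-s}\big(\varphi,\cR_Q(w,s)f\big).
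\]
\end{lem}

\begin{proof}
Let $\re s\gg0$.
Apply Lemma \ref{key} to $\omega(g,h)\varphi$, and then substitute $h\mapsto\wt w_Q^{-1}h$.
This substitution preserves the measure on $H_0\backslash H$, because $\wt w_Q$ centralizes $H_0$.
We get
\begin{align*}
\cM_P(w,s)\hat\cT_{\tau,s}(\varphi,f)(g)
&=\int_{UH_0\backslash H}\int_N\hat\cK_\varphi(\wt w_P^{-1}\nu g,h)f(h)\,d\nu\,dh\\
&=\gamma_V^{-k}\int_{H_0\backslash H}\cK_\varphi(g,\wt w_Qh)f(h)\,dh\\
&=\gamma_V^{-k}\int_{UH_0\backslash H}\cK_\varphi(g,h)\int_Uf(\wt w_Q^{-1}uh)\,du\,dh\\
&=\gamma_V^{-k}\,\cT_{w\tau,-s}\big(\varphi,\cM_Q(w,s)f\big)(g).
\end{align*}

To justify these steps, we check that the double integrals in the first and third lines converge absolutely.
Use invariant Hilbert norms on $\tau$, $\sigma_0$ and $\pi_0$, and operator norms for the kernels.
The norms satisfy \eqref{law} with $\chi_\psi$, $\pi_0$ and $\sigma_0$ removed, and $\|f\|$ lies in the representation of $H$ induced from $|\cdot|^{\re s}\otimes1$.
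By the computation \eqref{zeta}, the function $g\mapsto\int\|\hat\cK_\varphi(g,h)\|\,\|f(h)\|\,dh$ is finite.
It lies in the representation of $\Sp(W)$ induced from $|\cdot|^{\re s}\otimes1$, so its intertwining integral converges.
This settles the first line.
For the third, the intertwining integral of $\|f\|$ converges to a vector in the representation induced from $|\cdot|^{-\re s}\otimes1$.
Its integral against $\|\cK_\varphi\|$ is finite, again by \eqref{zeta}.

Now multiply the identity by $\gamma_F(\psi)^k|2|^{2s}r(w,s)^{-1}$.
By Lemma \ref{T}\,(1) and \eqref{norm}, the left side becomes $\cR_P(w,s)\cT_{\tau,s}(\varphi,f)$.
Since $\gamma_F(\psi)^k\gamma_V^{-k}=\epsilon(V)^k$, the right side becomes $|2|^{2s}\cT_{w\tau,-s}(\varphi,\cR_Q(w,s)f)$.
\end{proof}

\subsection{End of the proof}
Write $\cT=\cT_{\tau,0}$.
By Lemma \ref{T}\,(2) and Theorem \ref{gs}, $\cT$ maps $\omega\otimes\sigma$ onto $\Theta(\sigma)$ for each irreducible $\sigma\subset\tau\rtimes\sigma_0$.
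In particular $\cT$ is surjective.

Let $K'$ be a small compact open subgroup of $G$.
Choose $K'$-fixed vectors $\varphi_j$ and vectors $f_j$ such that the $\cT(\varphi_j,f_j)$ form a basis of the finite-dimensional space $(\tau\rtimes\pi_0)^{K'}$.
For $s$ near $0$, the $\cT_{\tau,s}(\varphi_j,f_j)$ form a holomorphic family of bases of $(\tau_s\rtimes\pi_0)^{K'}$.
Their images under $\cR_P(w,s)$ are holomorphic at $s=0$, by Lemma \ref{comm}, Lemma \ref{T}\,(1) for $w\tau$, and (F2).
This proves (a).

For (b), note that $\cA$ acts on the first factor of $\tau\otimes\sigma_0$ and the kernel $\cK_\varphi$ on the second, so they commute.
Lemma \ref{comm} at $s=0$ therefore gives
\[
(\cA\rtimes1)\cR_P(w,0)\,\cT(\varphi,f)=\cT\big(\varphi,\,(\cA\rtimes1)\cR_Q(w,0)f\big).
\]
Take $f\in\sigma$ and $\varphi$ such that $\cT(\varphi,f)$ is a nonzero vector of $\Theta(\sigma)$.
The two scalars in (b) are then equal.
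This proves Proposition \ref{max}, and with it Theorems \ref{comp} and \ref{main}.\qed

\end{document}
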